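# Exact modulational stability diagram of interlaced and general binary waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract:** The modulational instability of continuous waves is solved for binary waveguide arrays with arbitrary detuning, alternating couplings and arbitrary on-site nonlinearities on both sublattices. A change of variables makes the stability equation quadratic in the cosine of the modulation frequency. The latter can then be eliminated, leaving a necessary and sufficient condition on the zeros of one explicit quartic. For the interlaced linear-nonlinear array, previously examined at selected Bloch momenta and detunings, the stability diagram is obtained in full. Waves of the bounded branch are stable throughout the inner half of the Brillouin zone. In the outer half they are unstable, except on an explicit surface that exists only for equal couplings. Waves of the unbounded branch are unstable in the inner half, while in the outer half the stable intensities form one explicitly determined interval.

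## 1. Introduction

Modulational instability (MI) decides whether a broad beam crosses a nonlinear waveguide array intact or breaks into filaments. For a uniform array the answer is classical. A continuous wave (CW) of the discrete nonlinear Schrödinger equation is stable in one half of the Brillouin zone and unstable in the other, whatever its intensity [1,2]. Binary arrays have a second transmission band and an adjustable gap, and are therefore a standard setting for discrete gap solitons [3–5]. They also describe condensates in superlattices [6,7]. With nearest-neighbor coupling and local nonlinearity, their general form is

$$
\begin{aligned}
&i\frac{d\psi_{2m}}{d\zeta}+J_1\psi_{2m+1}+J_2\psi_{2m-1}+f_e(|\psi_{2m}|^2)\psi_{2m}=0,\\
&i\frac{d\psi_{2m+1}}{d\zeta}+J_1\psi_{2m}+J_2\psi_{2m+2}+f_o(|\psi_{2m+1}|^2)\psi_{2m+1}=0,
\end{aligned}\tag{1}
$$

where the real differentiable functions $f_e$ and $f_o$ contain the detunings and the nonlinear responses.

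Hizanidis, Kominis and Efremidis [8] studied the interlaced array, in which the odd sites are linear. They derived its MI equation and examined the growth rates at the Bloch momenta $q=0,\ 2\pi/3,\ \pi$ for normalized detuning $\pm1$. They found, among other things, that the instability can be confined to a bounded range of propagation constants. Related results include the MI of unstaggered and staggered waves in arrays of thin nonlinear layers [9], a sufficient condition for instability in periodic potentials [10], the MI of gapless binary arrays [11], and numerical stability diagrams for nonlinearity of alternating sign [12]. A quartic stability equation has also been analyzed for the continuous Manakov system [13,14].

For Eq. (1), the stability equation is biquadratic at the edges of the zone, and hence elementary. Inside the zone it is a full quartic, whose roots must be real for every modulation frequency. To our knowledge, this problem has not been solved for either the general or the interlaced array.

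The present work solves it for both. The general criterion retains, in particular, the weak nonlinearity of the odd sites that was dropped in Ref. [8]. The model and its MI equation are set out in Section 2, and the general criterion is proved in Section 3. Section 4 gives the complete diagram of the interlaced array. Section 5 specializes it to the parameters of Ref. [8], and Section 6 collects the conclusions.

## 2. The model

The signs of nonzero couplings can be absorbed in the $\psi_n$, and $\zeta$ can be rescaled. We therefore take $J_1,J_2>0$ and $4J_1J_2=1$. The CW solutions are

$$
\psi_{2m}=Ae^{i(k_z\zeta+qm)},\qquad \psi_{2m+1}=Be^{i\phi}e^{i(k_z\zeta+qm)},\tag{2}
$$

with $A,B\ge0$ not both zero. By symmetry it suffices to consider $0\le q\le\pi$. We write

$$
C=\cos q,\quad S=\sin q,\quad b(q)=J_1+J_2e^{iq},\quad \delta=(J_1-J_2)^2,
$$

$$
\lambda=k_z-f_e(A^2),\quad \mu=k_z-f_o(B^2),\quad \nu=\lambda+\mu .
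$$

With $b_0=e^{-i\phi}b(q)$, Eq. (1) gives $\lambda A=b_0^*B$ and $\mu B=b_0A$. Thus $b_0$ is real, and the diffraction relation is

$$
\lambda\mu=c,\qquad c\equiv b_0^2=\delta+\tfrac12(1+C).\tag{3}
$$

The nonlinearities enter the stability problem through $g_e=A^2f_e'(A^2)$ and $g_o=B^2f_o'(B^2)$. Add $u_+e^{i(\Gamma\zeta+2Qm)}+u_-^*e^{-i(\Gamma^*\zeta+2Qm)}$ to $A$, and the same expression with amplitudes $w_\pm$ to $B$. Linearization gives

$$
\begin{pmatrix}
a_e-\Gamma&g_e&b_+^*&0\\
g_e&a_e+\Gamma&0&b_-\\
b_+&0&a_o-\Gamma&g_o\\
0&b_-^*&g_o&a_o+\Gamma
\end{pmatrix}
\begin{pmatrix}u_+\\u_-\\w_+\\w_-\end{pmatrix}=0,\tag{4}
$$

where $a_e=g_e-\lambda$, $a_o=g_o-\mu$ and $b_\pm=e^{-i\phi}b(q\pm2Q)$. The determinant is

$$
\begin{aligned}
P={}&(a_e^2-g_e^2-\Gamma^2)(a_o^2-g_o^2-\Gamma^2)-(a_e+\Gamma)(a_o+\Gamma)|b_+|^2\\
&-(a_e-\Gamma)(a_o-\Gamma)|b_-|^2-2g_eg_o\,\mathrm{Re}(b_+b_-)+|b_+b_-|^2 .
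\end{aligned}
$$

Set $t=\sin^2Q$ and $\chi=\cos(q-2\phi)$. The definition of $b$ yields

$$
|b_+|^2+|b_-|^2=2c-2Ct,\qquad |b_+|^2-|b_-|^2=-S\sin2Q,
$$

$$
b_+b_-=c-te^{i(q-2\phi)},\qquad c\chi=cC+\tfrac12S^2 .
$$

On substitution, the terms independent of both $\Gamma$ and $Q$ cancel by Eq. (3). The MI equation becomes

$$
P=\Gamma^4-(p-2Ct)\Gamma^2+\beta\,\Gamma\sin2Q+t(t+r)=0,\tag{5}
$$

with

$$
\begin{aligned}
p&=\nu^2-2g_e\lambda-2g_o\mu,\qquad \beta=S\,|g_e+g_o-\nu|,\\
r&=-S^2-2C(g_e\mu+g_o\lambda)+2(C+\chi)g_eg_o .
\end{aligned}\tag{6}
$$

We have made $\beta\ge0$ by reversing the sign of $Q$ if necessary. As in Ref. [8], a CW is called *stable* when all roots of Eq. (5) are real for every real $Q$. This is spectral stability on the infinite lattice.

## 3. Modulational instability of the CW solutions

At the upper edge of the zone, $q=\pi$, Eq. (5) reads $\Gamma^4-(p+2t)\Gamma^2+t(t+r)=0$. Both values of $\Gamma^2$ are real and nonnegative exactly when $p+2t\ge0$, $t(t+r)\ge0$ and $p^2+4t(p-r)\ge0$. Imposing this for all $0\le t\le1$ gives

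$$
q=\pi:\qquad\text{stable}\iff p\ge0\ \text{ and }\ 0\le r\le p+p^2/4 .\tag{7}
$$

Let now $0\le q<\pi$. For $0<Q<\pi$ put

$$
\Gamma=y\sin Q,\qquad \tau=\cos Q,\qquad Y=y^2 .
$$

Then $P=tF$, where

$$
F(y,\tau)=(1-\tau^2)N-py^2+2\beta\tau y+r,\qquad N=Y^2+2CY+1>0 .\tag{8}
$$

The key point is that $F$ is a *concave quadratic* in $\tau$. Completing the square gives

$$
NF=D-(N\tau-\beta y)^2,\qquad D(Y)=N\,(N-pY+r)+\beta^2Y .\tag{9}
$$

The monic quartic $D$ does not contain $Q$, and it decides stability.

**Criterion I.** *A CW of Eq. (1) with $0\le q<\pi$ is stable if and only if*

*(a) $p>0$ and $\beta^2+pr\ge0$;*

*(b) $D\ge0$ on $[0,Y_s]$, where $Y_s=\beta^2/p^2$;*

*(c) $D$ has a zero in $[Y_s,\infty)$.*

Condition (a) is the test against uniform and long-wave perturbations. Conditions (b) and (c) account for all other modulation frequencies at once.

*Preliminaries.* By continuity at $Q=0$, stability means that $F(\cdot,\tau)$ has four real roots for every $|\tau|<1$. Note that $F(-y,-\tau)=F(y,\tau)$. Suppose $p>0$, and define for $y\ge0$

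$$
L(y)=F(y,1)=-py^2+2\beta y+r,\qquad M(y)=\max_{|\tau|\le1}F(y,\tau).
$$

The parabola $L$ peaks at $y_s=\beta/p$, where $L(y_s)=(\beta^2+pr)/p$. The maximum defining $M$ is attained at $\hat\tau(y)=\min(1,\beta y/N)$. Hence $M\le D/N$ everywhere, and

$$
M=D/N\ \text{ where }\beta y\le N,\qquad M=L\ \text{ where }\beta y\ge N .\tag{10}
$$

Two consequences will be needed.

(i) Condition (b) is equivalent to $M\ge0$ on $[0,y_s]$. One direction follows from $M\le D/N$. For the other, only points $y\le y_s$ with $\beta y>N$ need attention. Since $N(0)=1$, there is a $y'<y$ at which $\beta y'=N$. Then $M(y)=L(y)\ge L(y')=D(y'^2)/N(y'^2)\ge0$.

(ii) If $M(y_1)\le0$ for some $y_1\ge y_s$, then (c) holds. Indeed, if $\beta y_1\le N$, then $D(y_1^2)\le0$. Otherwise there is a $y'>y_1$ at which $\beta y'=N$, and there $D/N=L(y')<L(y_1)\le0$. In both cases a zero follows from $D(+\infty)=+\infty$.

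*Necessity.* Let the CW be stable. At $Q=0$ we have $P=\Gamma^2(\Gamma^2-p)$, so $p\ge0$. Suppose $p=0$. The squares of the four real roots of $F$ then sum to $-4C$, so the coefficients of the monic polynomial $F/t$ stay bounded as $\tau\to1$. This forces $\beta=r=0$. But then $F=tN$ has no real roots. Hence $p>0$.

Denote the roots by $z_1(\tau)\le z_2(\tau)\le z_3(\tau)\le z_4(\tau)$. As $\tau\to\pm1$, two of them tend to the roots of the quadratic $F(\cdot,\pm1)$. The other two escape to infinity, in opposite directions because the four roots sum to zero. Thus $z_4\to+\infty$, while $z_2$ and $z_3$ extend continuously to $[-1,1]$. In particular $L$ has real roots, which proves (a).

We have $F\ge0$ between $z_2$ and $z_3$. Their midpoint is continuous in $\tau$, and equals $0$ at $\tau=0$ and $y_s$ at $\tau=1$. Hence $M\ge0$ on $[0,y_s]$, and (b) follows from (i).

Next let $y_1=z_3(\tau_0)\ge y_s$ be the maximum of $z_3$ over $[-1,1]$. We claim that $M(y_1)\le0$. Suppose instead that $F(y_1,\tau_1)>0$ for some $\tau_1\in[-1,1]$. Since $F(y_1,\tau_0)=0$, concavity gives $F_\tau(y_1,\tau_0)\ne0$, and also $F(y_1,\tau)>0$ for $\tau$ strictly between $\tau_0$ and $\tau_1$. For these $\tau$, the inequality $y_1\ge z_3(\tau)$ forces $y_1>z_4(\tau)$.

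Letting $\tau\to\tau_0$, we conclude that $|\tau_0|<1$ and $z_4(\tau_0)=y_1$. So $y_1$ is a root of some multiplicity $j\ge2$. Because $F_\tau\ne0$ there, the nearby roots satisfy $(y-y_1)^j\sim\text{const}\cdot(\tau-\tau_0)$ with a nonzero constant. Some of them are nonreal on at least one side of $\tau_0$, contradicting stability. The claim follows, and (ii) gives (c).

*Sufficiency.* Assume (a)–(c). We first find a point $y_1>y_s$ with $M(y_1)\le0$. If $D$ has a zero larger than $Y_s$, its square root is such a point.

Otherwise $D(Y_s)=0$. The identity $D=NL+(N-\beta y)^2$, together with $L(y_s)\ge0$, shows that $L=-p(y-y_s)^2$ and that $N-\beta y$ vanishes at $y_s$. In particular $y_s>0$. Just to the left of $y_s$ we have $M\ge0>L$, so $N-\beta y>0$ there. Condition (b) also gives $(N-\beta y)^2\ge pN(y-y_s)^2$ there, so the zero of $N-\beta y$ is simple. Just to the right of $y_s$, therefore, $\beta y>N$ and $M=L<0$, which supplies $y_1$.

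By symmetry, $F(\pm y_1,\tau)\le0$ for all $|\tau|\le1$. Now follow the curve $(y,\hat\tau(y))$ from $(0,0)$ to $y=y_s$, and continue at fixed $y_s$ up to $\tau=1$. On the first part $F\ge0$ by (i). On the second part $F\ge0$ by concavity and $L(y_s)\ge0$. Hence for each $0\le\tau<1$ there is a $y_\tau\in[0,y_s]$ with $F(y_\tau,\tau)\ge0$.

The signs of $F(\cdot,\tau)$ at $-\infty,\,-y_1,\,y_\tau,\,y_1,\,+\infty$ thus alternate weakly. An arbitrarily small quadratic perturbation makes the alternation strict. So $F(\cdot,\tau)$ is a limit of quartics with four real roots, and has four real roots itself. Negative $\tau$ follow by symmetry. This completes the proof.

The criterion simplifies whenever $N+r>0$ for all $Y>0$. In that case $p\le0$ implies that $D$ has no positive zero. If instead (a) holds and $y_s>0$, then for $0<\tau<1$

$$
F(\tau y_s,\tau)=(1-\tau^2)\,[N(\tau^2Y_s)+r]+\tau^2L(y_s)>0,
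$$

so $D>0$ on $(0,Y_s)$. If (a) holds and $y_s=0$, then $D(0)=1+r>0$. Condition (b) is thus automatic, and

$$
N+r>0\text{ for }Y>0:\quad \text{stable}\iff \beta^2+pr\ge0\ \text{ and }D\text{ has a positive zero}.\tag{11}
$$

As an illustration with two nonlinear sublattices, take the discrete model of Ref. [12]: $\delta=0$ and $f_o(I)=-f_e(I)=\gamma I$. With $W=\gamma(A^2+B^2)>0$, one has $\lambda-\mu=W$, $g_e=-W\mu/\nu$ and $g_o=W\lambda/\nu$. Equation (6) becomes

$$
p=\nu^2=W^2+4c,\qquad \beta^2=16c^2S^2/p,\qquad r=-S^2-2CW^2-4c^2W^2/p .
$$

These values determine the stability of all its CWs. For instance, (a) fails whenever $q\le\pi/2$, and the wave with $q=\pi$ is stable exactly for $W\ge2$.

## 4. The interlaced lattice throughout the Brillouin zone

Let the odd sites be linear, so that $g_o=0$, and write $g=g_e\ne0$. The couplings and the function $f_e$ remain arbitrary. The value $\mu=0$ occurs only for $\delta=0$ and $q=\pi$. There $p=r=0$, so Eq. (7) holds, and we set this case aside. Otherwise $\lambda=c/\mu$, and

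$$
\nu=\mu+\frac c\mu,\qquad p=\nu^2-\frac{2gc}{\mu},\qquad \beta=S|g-\nu|,\qquad r=-S^2-2g\mu C .\tag{12}
$$

The coefficients $p$, $\beta$, $r$ are invariant under $(g,\mu)\to(-g,-\mu)$, which is the focusing-defocusing symmetry noted in Ref. [8]. We therefore take $g>0$. For a Kerr response, $\mu<0$ is then the bounded branch of CWs and $\mu>0$ is the unbounded one (see Section 5).

Direct substitution gives

$$
\beta^2+pr=g\,[\,g\Lambda-2\mu(S^2+C\nu^2)\,],\qquad \Lambda=S^2+4cC,\tag{13}
$$

and

$$
D=S^2Yg^2-2(Y+C)\,U\,g+(Y+C)^2(N-\nu^2Y),\qquad U=\mu(1+CY)-\frac c\mu Y(Y+C).
$$

We now use the identities

$$
N=(Y+C)^2+S^2=(1+CY)^2+S^2Y^2,\qquad (Y+C)(1+CY)=CN+S^2Y .
$$

Together with Eq. (3), they show that $U^2-S^2Y(N-\nu^2Y)=NK$, where

$$
K=\Big(\mu-\frac{cY}{\mu}\Big)^2+2\delta(1-C)Y .
$$

Consequently,

$$
S^2Y\,D=\big[S^2Yg-(Y+C)U\big]^2-(Y+C)^2NK .\tag{14}
$$

Since $K\ge0$, the quartic factorizes for $0<q<\pi$ and $Y>0$:

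$$
D=S^2Y\,(g-g_-)(g-g_+),\qquad g_\pm(Y)=\frac{(Y+C)U\pm|Y+C|\sqrt{NK}}{S^2Y}.\tag{15}
$$

The following properties follow from Eq. (15) and the product $g_+g_-=(Y+C)^2(N-\nu^2Y)/(S^2Y)$.

- As $Y\to\infty$, both $g_\pm$ tend to $+\infty$ if $\mu<0$, and to $-\infty$ if $\mu>0$.
- As $Y\to0$, $g_+\to+\infty$ if $\mu C>0$, and $g_+\to C/(2\mu)$ if $\mu C<0$.
- If $C<0$, then $g_\pm(|C|)=0$.
- $g_-(1)\le0$, because $N(1)=2+2C\le4c\le\nu^2$.

These properties are enough to classify all waves.

**Criterion II.** *For $g>0$, the stability of the CWs of the interlaced lattice is as follows.*

| | $0\le q<\pi/2$ | $q=\pi/2$ | $\pi/2<q<\pi$ | $q=\pi$ |
|---|---|---|---|---|
| $\mu<0$ | stable | stable | stable only on the surface (16) | unstable |
| $\mu>0$ | unstable | stable iff (17) holds | stable iff (17) holds | stable iff (18) holds |

*Every wave on the surface (16) is stable. The three conditions are*

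$$
\delta=0,\qquad \mu^2<c|C|,\qquad g=\frac{(c-\mu^2)(c|C|-\mu^2)}{2c^2|\mu|};\tag{16}
$$

$$
g\Lambda\ge2\mu(S^2+C\nu^2)\quad\text{and}\quad g\le g_+(Y)\ \text{ for some }Y>0;\tag{17}
$$

$$
p\ge0\quad\text{and}\quad 2g\mu\le p+p^2/4 .\tag{18}
$$

The last column is Eq. (7) with $r=2g\mu$. The other entries fall into four cases.

*The case $\mu<0$, $0\le q\le\pi/2$.* Here $N+r=(Y+C)^2+2g|\mu|C>0$ for $Y>0$, and the expression (13) is positive. For $q>0$ we have $g_-(1)\le0$ and $g_-(+\infty)=+\infty$. So $g_-$ takes the value $g$, and $D$ has a positive zero. The wave is stable by Eq. (11). The result for $q=0$ follows by continuity of the roots of Eq. (5).

*The case $\mu>0$, $0\le q<\pi/2$.* Suppose the wave is stable. Condition (b) gives $D(0)=C^2-2g\mu C\ge0$, that is, $2g\mu\le C$. Since $\Lambda>0$ and $\mu\nu>c$, condition (a) and Eq. (13) give

$$
C\Lambda\ge2g\mu\Lambda\ge4\mu^2(S^2+C\nu^2)>4c^2C .
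$$

Thus $\Lambda>4c^2$. However, $\Lambda-4c^2=1-(2c-C)^2=1-(1+2\delta)^2\le0$. The wave is therefore unstable.

*The case $\mu>0$, $\pi/2\le q<\pi$.* Now $N+r=(Y+C)^2+2g\mu|C|>0$ for $Y>0$, so Eq. (11) applies again. Its first condition is the first inequality in (17). Its second condition says that $g$ is a value of $g_-$ or of $g_+$. Since $g_-\le g_+$ and $g_+(+\infty)=-\infty$, this is equivalent to the second inequality in (17).

*The case $\mu<0$, $\pi/2<q<\pi$.* On $(0,|C|)$ the function $g_+$ starts at $+\infty$ and ends at $0$. Let $Y_0\in(0,|C|)$ be the first point at which $g_+=g$. The parabola $L$ is affine in $g$:

$$
L(y)=-(|\nu|y-S)^2-2g\Big(\frac{cy^2}{|\mu|}-Sy+|\mu C|\Big).
$$

Fix $Y\in(0,Y_0)$, so that $0<g<g_+(Y)$. If $g$ is replaced by $g_+(Y)$, then $D=0$, and so $L\le0$ by Eq. (9). If $g$ is replaced by $0$, then $L<0$ unless $|\nu|y=S$. Interpolating, we get $L<0$ at the actual $g$ whenever $|\nu|y\ne S$. If $|\nu|y=S$, then directly $L=-2g|\mu|(|C|-Y)<0$. Hence $L<0$ throughout $0<Y<Y_0$.

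Suppose the wave is stable. Then $L(y_s)\ge0$ and $y_s>0$, so $Y_s\ge Y_0$. By (b), $D\ge0$ on $(0,Y_0)$. Since $g<g_+$ there, Eq. (15) requires $g\le g_-$. Letting $Y\to Y_0$ gives $g_-(Y_0)=g_+(Y_0)$, that is, $K(Y_0)=0$. This means $\delta=0$ and $Y_0=\mu^2/c$. Evaluating $g=g_+(\mu^2/c)$ with $S^2=2c(1-C)$ gives Eq. (16).

Conversely, let Eq. (16) hold. Clearly $p>0$. With $C=2c-1$, Eq. (13) becomes

$$
\beta^2+pr=4gc|\mu|(c+\mu^2)>0,
$$

so (a) holds. Both terms on the right of Eq. (14) vanish to at least second order at $Y_0=\mu^2/c$. Moreover, $g_+=g$ at some $Y_1>|C|$, and $g_-=g$ at some $Y_2>1$. These points are distinct, because $g_-<g_+$ for $Y>|C|$. Therefore

$$
D=(Y-Y_0)^2(Y-Y_1)(Y-Y_2).
$$

The ratio $y_s=S(|\nu|+g)/(\nu^2+2gc/|\mu|)$ lies between $S/|\nu|$ and $S|\mu|/(2c)$. Both numbers are less than $1$, since $S^2=4c(1-c)$, $\nu^2\ge4c$ and $\mu^2<c$. Thus $Y_s<Y_2$. As $D(Y_s)\ge NL(y_s)>0$, also $Y_s<Y_1$. Conditions (b) and (c) follow, and Criterion II is proved.

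## 5. Equal couplings and Kerr nonlinearity

The array of Ref. [8] has $J_1=J_2=1/2$, $f_e(I)=\varepsilon_{even}-1+\sigma I$ and $f_o=\varepsilon_{odd}-1$. In terms of its variables $\kappa=k_z+1-\varepsilon_{even}$ and $\Delta\varepsilon=\varepsilon_{even}-\varepsilon_{odd}$,

$$
c=\cos^2(q/2),\qquad \mu=\kappa+\Delta\varepsilon,\qquad g=\sigma A^2=\kappa-c/\mu .\tag{19}
$$

We take $\sigma=1$. The defocusing results follow by reversing the signs of $\kappa$ and $\Delta\varepsilon$. At fixed $\Delta\varepsilon$ and $q<\pi$, the condition $g>0$ selects a bounded interval of negative $\mu$ and a half-line of positive $\mu$. These are the two branches.

For $\mu>0$ and $\pi/2<q<\pi$ we have $\Lambda=4c^2$. The function $g_+$ attains its maximum, since it vanishes at $Y=|C|$ and is negative near both ends. Condition (17) is then the intensity window

$$
\frac{\mu(S^2+C\nu^2)}{2c^2}\ \le\ A^2\ \le\ \max_{Y>0}\frac{(Y+C)U+|Y+C|\,|\mu-cY/\mu|\sqrt N}{S^2Y}.\tag{20}
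$$

For example, take $q=2\pi/3$, $\Delta\varepsilon=-1$ and $\kappa=5$. Then $A^2=79/16$, the lower bound is negative, and $g_+(8)>13$. This wave is stable, in agreement with the propagation shown in Ref. [8].

The window can be empty. If the two sublattices carry equal intensities, then $\mu^2=c$. The lower bound becomes $A^2\ge2\mu$, which gives $p\le0$. Such waves of the unbounded branch are therefore unstable at every intensity.

On the other hand, at fixed detuning all sufficiently intense waves of this branch are stable when $\pi/2<q<\pi$. As $\mu\to\infty$, one has $A^2/\mu\to1$, and the lower bound in (20) tends to $-\infty$. For fixed $Y>|C|$,

$$
\frac{g_+(Y)}{\mu}\to\frac{(Y+C)(1+CY+\sqrt N)}{S^2Y},
$$

and this limit exceeds $1$ if $Y$ is large. At $q=\pi/2$, in contrast, stability requires $A^2\ge2\mu$, which fails for large $\mu$.

At the upper edge, Eq. (18) reduces to

$$
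\mu^3-4\mu+8\Delta\varepsilon\ge0 ,\tag{21}
$$

which again holds for large $\mu$. The bounded instability region seen in Ref. [8] at $q=2\pi/3$ and $q=\pi$ therefore occurs for every detuning, and precisely for $q>\pi/2$.

For $\Delta\varepsilon=-1$, Eq. (21) places the end of that region at $\kappa\approx3.65$. This lies between the unstable example $\kappa=2$ and the stable example $\kappa=4$ of Ref. [8]. The cubic in Eq. (21) has its minimum over $\mu>0$ at $\mu=2/\sqrt3$. Hence all waves with $q=\pi$ are stable if and only if $\Delta\varepsilon\ge2/(3\sqrt3)$. The absence of MI reported at this edge for $\Delta\varepsilon=1$ does not extend to small positive detunings.

On the bounded branch, the instability for $q>\pi/2$ can escape both customary tests, long waves and period doubling. Take $\nu^2|C|<S^2$ and small $g$. Then (a) holds strictly, and the roots at $Q=\pi/2$ are real. Nevertheless the wave is unstable unless Eq. (16) holds.

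The exceptional surface (16) has a simple interpretation. For equal couplings $b(\pi)=0$, so at $q+2Q=\pi$ one sideband lives on the linear sites alone and decouples in Eq. (4). On the surface (16), the resonance that would cause the instability falls exactly on this sideband. An example is $q=2\pi/3$, $\Delta\varepsilon=3/8$, $\kappa=-5/8$, for which

$$
A^2=\tfrac38,\qquad D=\big(Y-\tfrac14\big)^2\big(Y^2-\tfrac{61}{16}Y+\tfrac52\big),\qquad Y_s=\tfrac{507}{1369}.
$$

Any inequality of the two couplings removes these stable waves.

## 6. Summary and conclusions

The spectral stability of every CW of the binary array (1) has been determined. At the upper edge of the Brillouin zone it is given by Eq. (7). Elsewhere it is given by Criterion I, in which the modulation frequency no longer appears. No assumption is made on the intensity, the detuning, the ratio of the couplings or the form of the on-site nonlinearities.

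For the interlaced lattice, Criterion II extends the individual cases of Ref. [8] to the whole parameter space. The momentum $q=\pi/2$ divides the diagram for all detunings and coupling ratios. The bounded branch is stable up to this momentum and unstable beyond it, apart from the surface (16). The unbounded branch is unstable below this momentum, and from there on it is stable exactly under conditions (17) and (18).

These results concern exponential growth of small perturbations. Algebraic growth at multiple roots, long-distance nonlinear stability and the stability of localized modes are separate questions that are not addressed here.
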